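\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.5in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\GF}{GF}

\begin{document}

\title[$I_{1,t}$-free triangle-free binary matroids]{A short proof that $I_{1,t}$-free triangle-free binary matroids have bounded critical number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a simple binary matroid in $\PG(n-1,2)$ that has no triangle and meets no rank-$t$ flat in exactly one point. Nelson and Nomoto used arithmetic regularity and Ramsey theory to bound its critical number in terms of $t$. We give a one-page proof from first principles, and obtain the bound $2^{t-1}-1$.
\end{abstract}

\maketitle

\section{Introduction}

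We give a short proof of a theorem of Nelson and Nomoto \cite{nn}: if a set of points in a binary projective geometry contains no triangle, and meets no rank-$t$ flat in exactly one point, then it avoids a flat whose codimension is bounded in terms of $t$.

The theorem grew out of a conjecture of Bonamy, Kardo\v{s}, Kelly, Nelson and Postle, modelled on the Gy\'arf\'as--Sumner conjecture for graphs. Call a matroid \emph{$I_s$-free} if none of its flats is an independent set of size $s$.

\begin{conjecture}[\cite{bkknp}]\label{conj}
For each $s \ge 1$ there is a constant that bounds the critical number of every simple binary matroid that is both $I_s$-free and triangle-free.
\end{conjecture}

This is known for $s \le 4$ \cite{nn4}, and to our knowledge for no larger $s$. In \cite{nn}, Nelson and Nomoto gave an equivalent conjecture about the $I_{s,t}$-free matroids defined below, and proved its case $s=1$.

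As in \cite{bkknp,nn}, our matroids come with an ambient space, which we take to be a vector space. A \emph{matroid} is a pair $M=(E,V)$, where $V$ is a finite-dimensional vector space over $\GF(2)$ and $E \subseteq V \setminus \{0\}$. Thus $V \setminus \{0\}$ is the ambient projective geometry, and its rank-$t$ flats correspond to the $t$-dimensional subspaces of $V$. For a subspace $U$, we write $M|U = (E \cap U,U)$. A \emph{hyperplane} of $U$ is a subspace of codimension $1$ in $U$.

The \emph{critical number} $\chi(M)$ is the least codimension of a subspace of $V$ disjoint from $E$. We call $M$ \emph{triangle-free} if $x+y+z \ne 0$ for all $x,y,z \in E$. (It makes no difference whether $x,y,z$ are required to be distinct, since $0 \notin E$.) For $1 \le s \le t$, we call $M$ \emph{$I_{s,t}$-free} if no $t$-dimensional subspace meets $E$ in a linearly independent set of size $s$. So $I_s$-free means $I_{s,s}$-free, and $I_{1,t}$-free means that no $t$-dimensional subspace contains exactly one element of $E$. We prove the main theorem of \cite{nn} in the following explicit form.

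\begin{theorem}\label{main}
Let $t \ge 1$. Every $I_{1,t}$-free triangle-free matroid $M$ satisfies $\chi(M) < 2^{t-1}$.
\end{theorem}

The proof in \cite{nn}, which is the only earlier one we know, combines Green's regularity lemma, a counting lemma, a geometric Ramsey theorem, the Bose--Burton theorem and a recursive family of matroids called tripods, inside an induction on $t$. We replace all of this with two elementary facts, one for each hypothesis. If $M$ is triangle-free, then $E$ is sparse in some subspace of small codimension. If $M$ is $I_{1,t}$-free, then $E$ is dense in \emph{every} subspace that it meets. The first subspace must therefore miss $E$.

Both facts come from familiar ideas. The first uses the Fourier argument of Roth and Meshulam \cite{meshulam}, with the sign of the large coefficient retained. Its closest precedent is the iteration by which Sanders \cite{sanders} thins out the complement of a sumset one hyperplane at a time. The second is a greedy form of the Bose--Burton bound \cite{bb}, applied modulo an element of $E$. Hunter and Pohoata \cite{hp} also combine a subspace in which a triangle-free set is sparse with the Bose--Burton bound, in order to estimate Ramsey numbers. Our contribution is the observation that $I_{1,t}$-freeness makes a sparse subspace empty, so that these ideas suffice for Theorem~\ref{main}.

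Sections~\ref{prelim}--\ref{proof} contain the whole proof and use no outside results. Section~\ref{ext} records two by-products, which do rely on earlier work.

\section{Preliminaries}\label{prelim}

Given a matroid $M=(E,V)$, the \emph{density} of a subspace $U$ of $V$ is
\[
d(U) = \frac{|E \cap U|}{|U|}.
\]
Since $0 \notin E$, we always have $d(U)<1$.

Let $U^*$ be the set of linear maps from $U$ to $\GF(2)$. For each nonzero $v \in U$, exactly half of these maps vanish at $v$. Hence, for $v \in U$,
\begin{equation}\label{orth}
\sum_{f \in U^*} (-1)^{f(v)} =
\begin{cases}
|U| & \text{if } v=0,\\
0 & \text{otherwise.}
\end{cases}
\end{equation}

\section{Sparse subspaces}

This section uses only triangle-freeness. We first lower the density by passing to a hyperplane, and then repeat that step.

\begin{lemma}\label{step}
Let $M=(E,V)$ be triangle-free, and let $U$ be a subspace of density $\alpha>0$. Then $U$ has a hyperplane $H$ with $d(H) < \alpha-\alpha^2$.
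\end{lemma}

\begin{proof}
Let $X = E \cap U$, and for $f \in U^*$ put
\[
c(f) = \frac{1}{|U|}\sum_{x \in X} (-1)^{f(x)}.
\]
Expanding the powers and applying \eqref{orth} gives
\begin{align*}
\sum_{f \in U^*} c(f)^2 &= \frac{|\{(x,y) \in X^2 : x+y=0\}|}{|U|} = \alpha,\\
\sum_{f \in U^*} c(f)^3 &= \frac{|\{(x,y,z) \in X^3 : x+y+z=0\}|}{|U|^2} = 0.
\end{align*}
Therefore
\[
\sum_{f \in U^*} c(f)^2\bigl(c(f)+\alpha^2\bigr) = \alpha^3.
\]
As $c(0)=\alpha$, the term with $f=0$ equals $\alpha^3+\alpha^4$, which exceeds the whole sum. So another term is negative, and $c(f) < -\alpha^2$ for some $f \ne 0$. The kernel $H$ of this $f$ is a hyperplane of $U$, and
\[
d(H) = \frac{1}{|U|}\sum_{x \in X}\bigl(1+(-1)^{f(x)}\bigr) = \alpha + c(f) < \alpha-\alpha^2. \qedhere
\]
\end{proof}

\begin{lemma}\label{sparse}
Let $M=(E,V)$ be triangle-free. For each integer $k \ge 1$, some subspace of $V$ has codimension less than $k$ and density less than $1/k$.
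\end{lemma}

\begin{proof}
We use induction on $k$. For $k=1$, take $V$. Suppose that $U$ has codimension less than $k$ and density $\alpha<1/k$. If $\alpha=0$, then $U$ also works for $k+1$. Otherwise, the hyperplane $H$ given by Lemma~\ref{step} works, because
\[
d(H) < \alpha(1-\alpha) < \frac{\alpha}{1+\alpha} < \frac{1}{k+1}. \qedhere
\]
\end{proof}

\section{Dense subspaces}

This section uses only $I_{1,t}$-freeness.

\begin{lemma}\label{dense}
Let $M=(E,V)$ be $I_{1,t}$-free. Every subspace $U$ that meets $E$ has $d(U) \ge 2^{1-t}$.
\end{lemma}

\begin{proof}
Fix $e \in E \cap U$. Among the subspaces $F$ of $U$ with $E \cap F=\{e\}$, of which $\{0,e\}$ is one, choose $F$ to be maximal. Then $\dim F \le t-1$, since otherwise a $t$-dimensional subspace of $F$ containing $e$ would meet $E$ in exactly one element.

For each $v \in U \setminus F$, the set $F \cup (v+F)$ is a subspace of $U$ larger than $F$, so $v+F$ meets $E$ by maximality. As $F$ also meets $E$, every coset of $F$ in $U$ contains an element of $E$. Thus $d(U) \ge 1/|F| \ge 2^{1-t}$.
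\end{proof}

\section{Proof of the Main Theorem}\label{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $M=(E,V)$ be $I_{1,t}$-free and triangle-free. Lemma~\ref{sparse}, with $k=2^{t-1}$, gives a subspace $U$ of codimension less than $2^{t-1}$ with $d(U)<2^{1-t}$. By Lemma~\ref{dense}, $U$ is disjoint from $E$. Hence $\chi(M)<2^{t-1}$.
\end{proof}

\section{Two extensions}\label{ext}

The same argument reduces $I_{s,t}$-freeness to $I_s$-freeness for every $s$. We combine it with the theorem of Nelson and Nomoto \cite{nn4} that $I_4$-free triangle-free matroids have critical number at most $2$.

\begin{corollary}
Let $1 \le s \le t$, and let $M=(E,V)$ be $I_{s,t}$-free and triangle-free. Then $M|U$ is $I_s$-free for some subspace $U$ of codimension less than $2^{t-1}$. In particular, if $s \le 4$, then $\chi(M) \le 2^{t-1}+1$.
\end{corollary}

\begin{proof}
Take $U$ from Lemma~\ref{sparse} with $k=2^{t-1}$. Suppose that some subspace $F$ of $U$ meets $E$ in an independent set of size $s$, and choose $F$ maximal with this property. As in Lemma~\ref{dense}, we have $\dim F \le t-1$, and every coset of $F$ in $U$ meets $E$. This contradicts $d(U)<2^{1-t}$, so $M|U$ is $I_s$-free. If $s \le 4$, then $M|U$ is also $I_4$-free, and $\chi(M) \le (2^{t-1}-1)+\chi(M|U) \le 2^{t-1}+1$.
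\end{proof}

Nelson and Nomoto \cite{nn} asked how far their bound can be improved. It becomes polynomial if Lemma~\ref{sparse} is replaced by a much deeper result, which Hunter and Pohoata \cite[Section~2.1]{hp} derive from the methods of Kelley and Meka. That result implies that there is an absolute constant $C$ such that, for every integer $m \ge 1$ and every $A \subseteq V$ with $|A| \ge 2^{-m}|V|$, some subspace $U$ of codimension at most $Cm^7$ satisfies $|U \setminus (A+A)| \le 2^{-m}|U|$. Here $A+A=\{a+b : a,b \in A\}$.

\begin{corollary}
Every $I_{1,t}$-free triangle-free matroid $M=(E,V)$ satisfies $\chi(M) \le Ct^7$.
\end{corollary}

\begin{proof}
We may assume that $E \neq \varnothing$, so that $d(V) \ge 2^{1-t}$ by Lemma~\ref{dense}. Apply the result above with $A=E$ and $m=t$. Since $E$ is disjoint from $E+E$, the resulting subspace $U$ has $d(U) \le 2^{-t}$. By Lemma~\ref{dense} again, $U$ is disjoint from $E$.
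\end{proof}

\begin{thebibliography}{9}

\bibitem{bkknp}
M. Bonamy, F. Kardo\v{s}, T. Kelly, P. Nelson, L. Postle,
The structure of binary matroids with no induced claw or Fano plane restriction,
Advances in Combinatorics 2019:1, 17 pp.

\bibitem{bb}
R. C. Bose, R. C. Burton,
A characterization of flat spaces in a finite geometry and the uniqueness of the Hamming and the MacDonald codes,
J. Combin. Theory 1 (1966), 96--104.

\bibitem{hp}
Z. Hunter, C. Pohoata,
On off-diagonal Ramsey numbers for vector spaces over $\mathbb{F}_2$,
arXiv:2309.02424 (2023).

\bibitem{meshulam}
R. Meshulam,
On subsets of finite abelian groups with no 3-term arithmetic progressions,
J. Combin. Theory Ser. A 71 (1995), 168--172.

\bibitem{nn}
P. Nelson, K. Nomoto,
The critical number of $I_{1,t}$-free triangle-free binary matroids,
arXiv:2011.06625 (2020).

\bibitem{nn4}
P. Nelson, K. Nomoto,
The structure of $I_4$-free and triangle-free binary matroids,
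arXiv:2005.00089 (2020).

\bibitem{sanders}
T. Sanders,
Green's sumset problem at density one half,
Acta Arith. 146 (2011), 91--101.

\end{thebibliography}

\end{document}
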